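# APPROXIMATE CARLEMAN THEOREMS WITHOUT CARLEMAN'S CONDITION

Claude

*Autonomous unpublished manuscript*

Chalendar and Partington showed that a complex measure on $\mathbb R^n$ with geometrically bounded moments has compact support if the marginals of its total variation satisfy Carleman's condition. We show that determinacy of these marginals suffices, and we determine the exact range of $L^p$-density hypotheses on them under which the conclusion holds. Necessary and sufficient conditions are obtained for complex measures on the line, and for positive measures with prescribed marginals in every dimension. The moments may also grow factorially, in which case the Fourier transform is the sum of its Taylor series.

## 1. Introduction

An approximate Carleman theorem asserts that two measures whose moments differ by a geometrically bounded sequence agree outside a compact set. Korenblum, Mascuilli and Panariello [12] proved such a theorem on the half-line. The line was treated by Chalendar, Habsieger, Partington and Ransford [6], and complex measures on $\mathbb R^n$ by Chalendar and Partington [7]. All these results assume Carleman's condition, which is far from necessary for determinacy. The purpose of this paper is to find the hypothesis that is really needed.

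The answer involves the index of determinacy of Berg and Durán [2]. The closest earlier work in this direction is that of Yuditskii [16], who proved that a measure of infinite index on $\mathbb R$ remains determinate after the addition of a positive measure with an exponential moment. Borichev and Sodin [5] extended this to more general exponentially small perturbations, and Dyachenko [9] related finite index to the possibility of changing finitely many moments. In our problem all the moments may change, and the perturbing measure is not assumed to be exponentially small: its moments are small only through cancellation.

We use the standard multi-index notation, with $\mathbb N=\{0,1,2,\dots\}$, and $e_1,\dots,e_n$ is the canonical basis. As in [7], $\mathcal M(\mathbb R^n)$ consists of the positive Borel measures with finite absolute moments of all orders, and $\mathcal M_c(\mathbb R^n)$ of the complex measures $\mu$ with $|\mu|\in\mathcal M(\mathbb R^n)$. The $j$th marginal of $\mu$ is written $\pi_j\mu$, and
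$$c(\alpha)=\int x^\alpha\,d\mu(x),\qquad \hat\mu(t)=\int e^{i\langle t,x\rangle}\,d\mu(x).$$
To compare two measures, one takes $\mu=\mu_1-\mu_2$. Given $C_1,\dots,C_n>0$, we consider the condition that for every $\varepsilon>0$ there is an $A_\varepsilon$ with
$$|c(\alpha)|\le A_\varepsilon(C_1+\varepsilon)^{\alpha_1}\cdots(C_n+\varepsilon)^{\alpha_n}\qquad(\alpha\in\mathbb N^n).\tag{1}$$
Two properties of $\mu$ will be studied.

**(A)** Whenever $h$ is real analytic on a connected open set $\Omega\subset\mathbb R^n$ containing $0$, and $h^{(\alpha)}(0)=i^{|\alpha|}c(\alpha)$ for all $\alpha$, we have $\hat\mu=h$ on $\Omega$.

**(B)** Whenever (1) holds, $\mu$ is supported on $[-C_1,C_1]\times\dots\times[-C_n,C_n]$.

Property (B) is the conclusion of the approximate Carleman theorem. Property (A) implies (B), and has content whenever $|c(\alpha)|\le AR^{|\alpha|}\alpha!$ for some $A$ and $R$.

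Let $\nu\in\mathcal M(\mathbb R^n)$ and $1\le p<\infty$. Following [5], we say that the polynomials are *stably dense* in $L^p(\nu)$ if they are dense in $L^p((1+\|x\|)^k\nu)$ for every $k\in\mathbb N$. By a theorem of M. Riesz [15], a measure $\nu\in\mathcal M(\mathbb R)$ is determinate if and only if the polynomials are dense in $L^2((1+x^2)\nu)$. On the line, therefore, stable density in $L^2(\nu)$ means that every $(1+x^2)^k\nu$ is determinate; one then says that $\nu$ has *infinite index of determinacy*.

Three elementary facts will be used without comment.

- If the polynomials are dense in $L^p(\nu)$, and $\|F\|_{L^r(\rho)}\le K\|F\|_{L^p(\nu)}$ for all Borel functions $F$, then they are dense in $L^r(\rho)$, since bounded functions are. Thus density passes to smaller measures and, by Hölder's inequality, density in $L^p(\nu)$ implies stable density in $L^r(\nu)$ for $1\le r<p$.
- By duality, stable density in $L^1(\nu)$ fails exactly when some nonzero $\rho$ with $|\rho|\le(1+\|x\|)^k\nu$, for some $k$, has all its moments zero.
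- By the Weierstrass theorem, a nonzero measure with all moments zero has unbounded support.

Section 2 contains the main tool, a uniqueness principle comparing a Fourier transform with an analytic function (Theorem 2.5). It takes the place of the Denjoy–Carleman theorem and rests on an inequality for polynomials (Theorem 2.3).

In Section 3 we deduce (A) and (B) from density hypotheses on the marginals (Theorem 3.2), and obtain the two necessary and sufficient conditions (Theorems 3.7 and 3.8). Section 4 deals with the positive cone.

In Section 5 we show that the range of exponents in Theorem 3.2 is optimal. We also examine whether stable density for the measure on $\mathbb R^n$ itself is the exact condition. This is true for product measures, for rotation-invariant measures and for densities with Lipschitz logarithm, but false in general when $n\ge2$.

## 2. A uniqueness principle for Fourier transforms

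We shall need the following case of the Ahlfors–Heins theorem.

**THEOREM 2.1** ([1]; see also [4], Chapter 7). *Let $E\not\equiv0$ be bounded and holomorphic in the lower half-plane. Then there is a $\kappa\ge0$ such that $e^{i\kappa z}E(z)$ is bounded there and*
$$\lim_{r\to\infty}r^{-1}\log|E(re^{-i\theta})|=-\kappa\sin\theta\qquad\text{for almost every }\theta\in(0,\pi).$$

For a polynomial $P$ in one variable and $s>0$, put
$$[P]_s=\sup_{z\in\mathbb C}|P(z)|e^{-s|z|},\qquad P^*(z)=\overline{P(\bar z)}.$$
A smooth function is *flat* at a point if it vanishes there together with all its derivatives.

**LEMMA 2.2.** *If $|c_m|\le AR^mm!$ for all $m\in\mathbb N$, then there are a complex measure $\tau$ on $\mathbb C$ and an $a>0$ such that*
$$\int e^{2a|w|}\,d|\tau|(w)<\infty\qquad\text{and}\qquad\int w^m\,d\tau(w)=c_m\quad(m\in\mathbb N).$$

PROOF. Let $\omega_m$ be normalized arc length on the circle $|w|=2R(m+1)$, and put $\tau=\sum_m c_mw^{-m}\omega_m$. The $m$th term has total variation at most $A2^{-m}$, its $m$th moment is $c_m$, and its other moments vanish. Any $a>0$ with $4aR<\log2$ will do. □

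The use of difference quotients in the next proof is classical in weighted approximation; see [11], Chapter VI.

**THEOREM 2.3.** *Let $\mu\in\mathcal M_c(\mathbb R)$ and let $h$ be real analytic on an open interval $I$. Suppose that $g=\hat\mu-h$ is flat at a point of $I$ but does not vanish identically on $I$. Then for every sufficiently small $b>0$ there is a constant $K$ such that*
$$[P]_{b/2}\le K\Big(\int|P|\,d|\mu|+[P]_b\Big)\qquad\text{for all polynomials }P.\tag{2}$$

PROOF. Let $g$ be flat at $t_0$. After a reflection, which does not affect the conclusion, we may suppose that $g(t)\ne0$ for some $t>t_0$. Let $t_1$ be the infimum of these $t$. Then $g$ is flat at $t_1$. Replacing $\mu$ by $e^{it_1x}\mu$ and translating $h$, we may assume that $g$ is flat at $0$ and does not vanish identically on any interval $[0,\delta]$.

Since $h$ is analytic at $0$, Lemma 2.2 applies to the moments of $\mu$ and gives $\tau$ and $a$. Let $0<b\le a$ be so small that $h$ equals its Taylor series on $[0,b]$. The measure $\lambda=\mu-\tau$ on $\mathbb C$ annihilates the polynomials and, by dominated convergence,
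$$g(t)=\int e^{itw}\,d\lambda(w)\qquad(0\le t\le b).$$
Write $N(P)=\int|P|\,d|\mu|+[P]_b$. All constants below are independent of $P$ and $z$. Define
$$\phi_z(w)=\frac{e^{ib(w-z)}-1}{w-z}=i\int_0^be^{it(w-z)}\,dt,\qquad D_z(w)=\frac{P(w)-P(z)}{w-z},$$
and
$$E(z)=\int\phi_z\,d\lambda=i\int_0^bg(t)e^{-itz}\,dt.$$
We integrate the identity $(P(w)-P(z))\phi_z(w)=D_z(w)(e^{ib(w-z)}-1)$ against $\lambda$. As $D_z$ is a polynomial, this gives
$$P(z)E(z)=\int P\phi_z\,d\lambda-e^{-ibz}\int D_z(w)e^{ibw}\,d\lambda(w).\tag{3}$$

Suppose that $\operatorname{Im}z\le-1$. Then $|\phi_z(w)|\le be^{b|\operatorname{Im}w|}$, so the first integral in (3) is bounded by a constant times $N(P)$. If $|w-z|\ge1$, and in particular if $w$ is real, then $|D_z(w)|\le|P(w)|+|P(z)|$. Using the maximum principle in the disc $|w-z|\le1$, we also get
$$|D_z(w)|\le e^{b(|w|+2)}[P]_b+|P(z)|\qquad(w\in\mathbb C).$$
We use the first bound for $\mu$ and the second for $\tau$, and obtain
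$$|P(z)|\big(|E(z)|-K_1e^{-b|\operatorname{Im}z|}\big)\le K_1N(P)\qquad(\operatorname{Im}z\le-1).\tag{4}$$

The entire function $E$ is not identically zero, is bounded in the lower half-plane, and is square integrable on $\mathbb R$. The number $\kappa$ of Theorem 2.1 is $0$. Indeed, $e^{i\kappa z}E(z)$ belongs to $H^2$ of the lower half-plane, so by the Paley–Wiener theorem $g$ vanishes on $[0,\min(\kappa,b)]$. We can therefore choose $\theta\in(\pi/6,\pi/3)$ so that $\log|E(z)|=o(|z|)$ on both rays $\arg z=-\theta$ and $\arg z=-\pi+\theta$.

On these rays $|\operatorname{Im}z|\ge|z|/2$. Hence there is an $r_0\ge2$ such that the bracket in (4) is at least $e^{-b|z|/4}$ when $z$ lies on one of them and $|z|\ge r_0$. For $|z|\le r_0$ we have $|P(z)|\le e^{br_0}N(P)$. Consequently
$$|P(z)|\le K_2e^{b|z|/4}N(P)\tag{5}$$
on both rays. Since $N(P^*)=N(P)$, the same holds on the conjugate rays.

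The four rays divide the plane into sectors of half-angle less than $\pi/3$. If $u$ is the unit vector bisecting one of these sectors, then $\operatorname{Re}(\bar uz)\ge|z|/2$ there. Thus $P(z)e^{-b\bar uz/2}$ tends to $0$ at infinity in the sector and, by (5), is bounded by $K_2N(P)$ on its boundary. The maximum principle gives $|P(z)|\le K_2e^{b|z|/2}N(P)$ in each sector, which is (2). □

Call $\rho\in\mathcal M(\mathbb R)$ *admissible* if there are $\nu\in\mathcal M(\mathbb R)$, $1\le p<\infty$ and $A,a>0$ such that the polynomials are stably dense in $L^p(\nu)$ and
$$\int|P|\,d\rho\le A\big(\|P\|_{L^p(\nu)}+[P]_a\big)\qquad\text{for all polynomials }P.\tag{6}$$
This holds, in particular, if the polynomials are stably dense in $L^1(\rho)$. Admissibility passes to smaller measures.

We now remove the last term of (2) by passing to a subspace of finite codimension. This step is modelled on the perturbation argument of Yuditskii [16].

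**THEOREM 2.4.** *Let $\mu\in\mathcal M_c(\mathbb R)$ with $|\mu|$ admissible, and let $h$ be real analytic on an open interval $I$. If $\hat\mu-h$ is flat at a point of $I$, then $\hat\mu=h$ on $I$.*

PROOF. Suppose not. Combining (6) with (2), for a small $b\le a$, we obtain
$$[P]_{b/2}\le K\big(\|P\|_{L^p(\nu)}+[P]_b\big).$$
Choose $k$ with $2^k\ge2K$. If $z^k$ divides $P$, then Schwarz's lemma gives
$$|P(z)|\le2^{-k}\max_{|w|=2|z|}|P(w)|\le2^{-k}e^{b|z|}[P]_{b/2}.$$
Thus $K[P]_b\le\frac12[P]_{b/2}$, and so
$$|P(i)|\le e^{b/2}[P]_{b/2}\le2Ke^{b/2}\|P\|_{L^p(\nu)}.\tag{7}$$
Take $P(z)=z^k(1-(z-i)U(z))$, where $U$ is a polynomial. Then $|P(i)|=1$, while
$$|P(x)|\le(1+|x|)^{k+1}\,|U(x)-(x-i)^{-1}|\qquad(x\in\mathbb R).$$
By stable density, $\|P\|_{L^p(\nu)}$ can be made arbitrarily small. This contradicts (7). □

**THEOREM 2.5.** *Let $\mu\in\mathcal M_c(\mathbb R^n)$. Suppose that $\pi_n|\mu|$ is admissible, and that $\pi_j(|x^\beta||\mu|)$ is admissible for all $j<n$ and $\beta\in\mathbb N^n$. Then $\mu$ has property* (A).

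PROOF. Let $h$ and $\Omega$ be as in (A), and let $Z$ be the set of points of $\Omega$ at which $g=\hat\mu-h$ is flat. This set contains $0$ and is closed in $\Omega$, so it suffices to show that it is open. Let $s\in Z$, and let $Q\subset\Omega$ be an open cube centered at $s$, with sides parallel to the axes.

Let $u\in Q\cap Z$. The function $t\mapsto\hat\mu^{(\beta)}(u+te_j)$ is the Fourier transform of
$$\pi_j\big((ix)^\beta e^{i\langle u,x\rangle}\mu\big),$$
whose total variation is at most $\pi_j(|x^\beta||\mu|)$. If $j<n$, then Theorem 2.4 applies for every $\beta$ and shows that the segment $Q\cap(u+\mathbb Re_j)$ lies in $Z$. Taking $j=1,\dots,n-1$ in turn, we see that $Z$ contains the slice $\{u\in Q:u_n=s_n\}$.

At each point of this slice, apply Theorem 2.4 with $j=n$ and $\beta=0$. It follows that $g=0$ on $Q$, and hence that $Q\subset Z$. □

## 3. Approximate Carleman theorems on $\mathbb R^n$

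In our notation, the main result of Chalendar and Partington reads as follows.

**THEOREM 3.1** ([7], Theorem 3.2). *Let $\mu_1,\mu_2\in\mathcal M_c(\mathbb R^n)$ satisfy*
$$\sum_{m\ge1}\Big(\int x_j^{2m}\,d(|\mu_1|+|\mu_2|)\Big)^{-1/(2m)}=\infty,\qquad j=1,\dots,n.$$
*Then $\mu_1-\mu_2$ has property* (B).

The next theorem has a weaker hypothesis and a stronger conclusion. Hypotheses on the marginals, exploited through Hölder's inequality, go back to Petersen [13], who treated measures with equal moments.

**THEOREM 3.2.** *Let $\mu\in\mathcal M_c(\mathbb R^n)$. Suppose that the polynomials are stably dense in $L^1(\pi_n|\mu|)$ and that, for each $j<n$, they are dense in $L^{p_j}(\pi_j|\mu|)$ for some $p_j\in(1,\infty)$. Then $\mu$ has properties* (A) *and* (B).

*In particular, if $|c(\alpha)|\le A\,\alpha!\,r_1^{-\alpha_1}\cdots r_n^{-\alpha_n}$ for all $\alpha$, where $r_1,\dots,r_n>0$, then*
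$$\hat\mu(t)=\sum_{\alpha\in\mathbb N^n}\frac{c(\alpha)}{\alpha!}(it)^\alpha\tag{8}$$
*whenever $|t_j|<r_j$ for all $j$.*

Of course, any coordinate may play the role of $x_n$. Since the polynomials are dense in $L^2$ of a determinate measure on the line, we obtain the following corollary, which contains Theorem 3.1.

**COROLLARY 3.3.** *Let $\mu_1,\mu_2\in\mathcal M_c(\mathbb R^n)$. If $|\mu_1-\mu_2|\le\nu$ for some $\nu\in\mathcal M(\mathbb R^n)$ with determinate marginals, then $\mu_1-\mu_2$ has properties* (A) *and* (B).

The passage from (A) to (B) is the final step of the proof in [7].

**LEMMA 3.4.** *If $\mu\in\mathcal M_c(\mathbb R^n)$ satisfies* (1), *and* (8) *holds on $\mathbb R^n$, then $\mu$ is supported on $\prod_j[-C_j,C_j]$. Consequently* (A) *implies* (B).

PROOF. By (1), the series in (8) defines an entire function $h$ with $|h(z)|\le A_\varepsilon\exp\sum_j(C_j+\varepsilon)|z_j|$. If $h=\hat\mu$ on $\mathbb R^n$, then $h$ is bounded there. The Phragmén–Lindelöf principle ([7], Theorem 3.4) then gives $|h(z)|\le K\exp\sum_jC_j|\operatorname{Im}z_j|$. By the Paley–Wiener–Schwartz theorem ([10], Theorem 7.3.1), $h$ is the Fourier transform of a distribution supported on the stated box, and this distribution must be $\mu$. □

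PROOF OF THEOREM 3.2. Let $j<n$, $\beta\in\mathbb N^n$ and $k\in\mathbb N$, and let $q_j<\infty$ be conjugate to $p_j$. For every Borel function $F$,
$$\int|F(x_j)|(1+|x_j|)^k|x^\beta|\,d|\mu|\le\big\|(1+|x_j|)^kx^\beta\big\|_{L^{q_j}(|\mu|)}\,\|F\|_{L^{p_j}(\pi_j|\mu|)}.$$
Hence the polynomials are stably dense in $L^1(\pi_j(|x^\beta||\mu|))$, and this measure is admissible. So is $\pi_n|\mu|$. Now apply Theorem 2.5 and Lemma 3.4. □

When all the exponents exceed $1$, no uniformity is needed in (1), and the coordinates can be treated separately.

**COROLLARY 3.5.** *Let $0\ne\mu\in\mathcal M_c(\mathbb R^n)$ and $1<p<\infty$, and suppose that the polynomials are dense in $L^p(\pi_j|\mu|)$ for every $j$. Then, for each $j$, we have the following equality in $[0,\infty]$:*
$$\sup\{|x_j|:x\in\operatorname{supp}\mu\}=\sup_{\beta\in\mathbb N^n}\ \limsup_{m\to\infty}|c(\beta+me_j)|^{1/m}.$$

PROOF. The right side is clearly at most the left. Suppose that the right side is less than $C$. By the preceding proof, each $\pi_j(x^\beta\mu)$ satisfies the hypothesis of Theorem 3.2 in one dimension, so it is supported on $[-C,C]$. Thus the restriction of $\mu$ to $\{|x_j|>C\}$ has all moments zero. This restriction has property (A) by Theorem 3.2, and so it vanishes. □

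The converse results depend on a simple observation.

**LEMMA 3.6.** *Let $0\ne\rho\in\mathcal M_c(\mathbb R)$ have all moments zero, and let $k\in\mathbb N$. Then $(1+x^2)^{-k}\rho$ has unbounded support and satisfies* (1) *with $C_1=1$.*

PROOF. Its support is that of $\rho$. It annihilates $x^m(1+x^2)^k$ for every $m$, so its moments satisfy the linear recurrence with characteristic polynomial $(1+z^2)^k$. They therefore grow at most polynomially. □

**THEOREM 3.7.** *For $\nu\in\mathcal M(\mathbb R)$, the following are equivalent:*

(i) *the polynomials are stably dense in $L^1(\nu)$;*

(ii) *every complex measure $\mu$ with $|\mu|\le\nu$ has property* (A);

(iii) *every complex measure $\mu$ with $|\mu|\le\nu$ has property* (B).

PROOF. Theorem 3.2 and Lemma 3.4 give (i)⇒(ii)⇒(iii). If (i) fails, there is a nonzero $\rho$ with zero moments and $|\rho|\le(1+|x|)^k\nu$. The measure $\mu=2^{-k}(1+x^2)^{-k}\rho$ then satisfies $|\mu|\le\nu$, and it violates (B) by Lemma 3.6. □

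For positive measures, it is enough to make an assumption on one of the two.

**THEOREM 3.8.** *Let $\nu_1,\dots,\nu_n\in\mathcal M(\mathbb R)$ be probability measures. The following are equivalent:*

(i) *each $\nu_j$ has infinite index of determinacy;*

(ii) *$\mu_1-\mu_2$ has property* (A) *whenever $\mu_1,\mu_2\in\mathcal M(\mathbb R^n)$ and $\mu_1$ has marginals $\nu_1,\dots,\nu_n$;*

(iii) *$\mu_1-\mu_2$ has property* (B) *for every such pair.*

PROOF. Assume (i), put $\mu=\mu_1-\mu_2$, and suppose that a function $h$ as in (A) exists. Fix $j$. Lemma 2.2 applies to the sequence $c(me_j)$ and gives $\tau$ and $a$. For every polynomial $P$,
$$\Big|\int|P(x_j)|^2\,d\mu\Big|=\Big|\int PP^*\,d\tau\Big|\le K[P]_a^2.$$
Since $|\mu|\le\mu_1+\mu_2=2\mu_1-\mu$, the Cauchy–Schwarz inequality yields
$$\int|P(x_j)||x^\beta|\,d|\mu|\le\|x^\beta\|_{L^2(|\mu|)}\big(2\|P\|_{L^2(\nu_j)}^2+K[P]_a^2\big)^{1/2}.$$
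Thus each $\pi_j(|x^\beta||\mu|)$ is admissible, and (ii) follows from Theorem 2.5. Lemma 3.4 gives (ii)⇒(iii).

Now suppose that (i) fails, say because $(1+x^2)^k\nu_1$ has the same moments as a different positive measure $\rho'$. Put $\nu_1'=(1+x^2)^{-k}\rho'$. By Lemma 3.6, $\nu_1-\nu_1'$ has unbounded support and geometrically bounded moments. This settles the case $n=1$.

For $n\ge2$, let $\xi=\nu_2\otimes\dots\otimes\nu_n$, and choose a compactly supported probability measure $\eta\le2\xi$. Choose $R$ so that $J=\{x\in\mathbb R:|x|>R\}$ has measure $\delta:=\nu_1(J)\le1/2$. Define the positive measures
$$\mu_0=\frac{\nu_1|_{[-R,R]}\otimes(\xi-\delta\eta)}{1-\delta},\qquad\mu_1=\mu_0+\nu_1|_J\otimes\eta,\qquad\mu_2=\mu_0+\nu_1'|_J\otimes\eta.$$
Then $\mu_1$ has the prescribed marginals. The difference $\mu_1-\mu_2=(\nu_1-\nu_1')|_J\otimes\eta$ has unbounded support. Its moments are geometrically bounded, because $\eta$ and $(\nu_1-\nu_1')|_{[-R,R]}$ have compact support. Hence (iii) fails. □

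**REMARK 3.1.** Carleman's condition implies density in every $L^p$ (see [8]), and hence stable density in every $L^p$. Our hypotheses, on the other hand, allow the moments to grow arbitrarily fast.

To see this, take integers $2\le x_1<x_2<\cdots$ and put $\nu=\sum_lx_l^{-l^2}\delta_{x_l}$. The Lagrange basis polynomials for the nodes $x_1,\dots,x_N$ are bounded in modulus by $x^N$ for $x>x_N$. For fixed $p$ and $k$,
$$\sum_{l>N}x_l^{pN-l^2}(1+x_l)^k\to0\qquad(N\to\infty).$$
So the indicator of each atom can be approximated, and the polynomials are stably dense in every $L^p(\nu)$. Yet the $m$th moment of $\nu$ is at least $x_l$ whenever $m>l^2$.

**REMARK 3.2.** Under the hypotheses of Theorem 3.2, $\hat\mu$ is analytic near $0$ if and only if $|c(\alpha)|\le AR^{|\alpha|}\alpha!$ for some $A$ and $R$. The necessity is Cauchy's inequality, so factorial growth is the full range for (8).

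## 4. Approximate Carleman theorems on the positive cone

For measures on $[0,\infty)^n$, the permitted growth increases from $\alpha!$ to $(2\alpha)!$. As in [7] and [8], we argue by symmetrization.

**THEOREM 4.1.** *Suppose that one of the following holds:*

(a) *$\mu\in\mathcal M_c(\mathbb R^n)$ is supported on $[0,\infty)^n$ and satisfies the hypotheses of Theorem 3.2;*

(b) *$\mu=\mu_1-\mu_2$, where $\mu_1,\mu_2\in\mathcal M(\mathbb R^n)$ are supported on $[0,\infty)^n$ and the marginals of $\mu_1$ have infinite index of determinacy.*

*If $|c(\alpha)|\le A\,(2\alpha)!\,r_1^{-2\alpha_1}\cdots r_n^{-2\alpha_n}$ for all $\alpha$, then*
$$\int\prod_{j=1}^n\cos(t_j\sqrt{x_j})\,d\mu(x)=\sum_{\alpha\in\mathbb N^n}\frac{(-1)^{|\alpha|}c(\alpha)}{(2\alpha)!}\,t^{2\alpha}\qquad(|t_j|<r_j,\ j=1,\dots,n).$$
*If* (1) *holds, then $\mu$ is supported on $[0,C_1]\times\dots\times[0,C_n]$.*

PROOF. The last assertion is contained in Theorems 3.2 and 3.8. For the first, let $\tilde\mu$ be the average of the $2^n$ images of $\mu$ under the maps $x\mapsto(\pm\sqrt{x_1},\dots,\pm\sqrt{x_n})$. This operation commutes with taking marginals, and $|\tilde\mu|\le\widetilde{|\mu|}$.

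In one variable it also preserves stable density in $L^p$. Indeed, a smooth compactly supported function can be written as $F(t)=F_0(t^2)+tF_1(t^2)$ with $F_0,F_1$ bounded, and
$$\big\|F(t)-P_0(t^2)-tP_1(t^2)\big\|_{L^p((1+t^2)^k\tilde\nu)}\le\sum_{l=0}^1\|F_l-P_l\|_{L^p((1+x)^{k+p}\nu)}.$$

In case (a), we decrease each $p_j$ slightly to obtain stable density, and then apply Theorem 3.2 to $\tilde\mu$. In case (b), we apply the implication (i)⇒(ii) of Theorem 3.8, whose proof does not use the normalization of $\mu_1$, to $\tilde\mu_1-\tilde\mu_2$. In either case $\tilde\mu$ has property (A). Its moment of order $2\alpha$ is $c(\alpha)$, its other moments vanish, and its Fourier transform is the integral in the statement. □

**REMARK 4.1.** The hypothesis of Theorem 4.1 of [7] is Carleman's condition for the measures $\tilde\nu_j$, where $\nu_j=\pi_j(|\mu_1|+|\mu_2|)$. It gives density in $L^2(\tilde\nu_j)$ and hence, on taking even parts, in $L^2(\nu_j)$. That theorem is therefore a special case of the one above.

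## 5. Sharpness, and conditions on the joint distribution

### 5.1. Three counterexamples

The first two examples use a classical measure with zero moments. Euler's expansion
$$\prod_{j\ge0}(1-2^{-j}z)=\sum_{l\ge0}a_lz^l,\qquad a_l=\frac{(-1)^l2^{-l(l-1)/2}}{\prod_{j=1}^l(1-2^{-j})},$$
vanishes at $z=2^m$ for every $m\in\mathbb N$. Hence $\rho=\sum_la_l\delta_{2^l}$ has all moments zero. Note that $0<|a_l|\le4\cdot2^{-l(l-1)/2}$.

**EXAMPLE 5.1.** *The word "stably" cannot be omitted from Theorem 3.2, even for $n=1$.*

The measure $\mu=x^{-2}\rho$ has unbounded support, and $c(m)=0$ for $m\ge2$. Fix $l_0$, and for $N\ge l_0$ put
$$P_N(x)=\prod_{0\le j\le N,\ j\ne l_0}(1-2^{-j}x).$$
Then $P_N(2^{l_0})$ has a nonzero limit, and $P_N$ vanishes at the other points $2^l$ with $l\le N$. For $l>N$ we have $|P_N(2^l)|\le2^{l(l+1)/2}$, so that $|P_N(2^l)|\,|\mu|(\{2^l\})\le4\cdot2^{-l}$. Thus $P_N$ converges in $L^1(|\mu|)$ to a nonzero multiple of the indicator of $\{2^{l_0}\}$. It follows that the polynomials are dense in $L^1(|\mu|)$.

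**EXAMPLE 5.2.** *There is a $\mu\in\mathcal M_c(\mathbb R^2)$ with bounded moments and unbounded support such that the polynomials are stably dense in $L^p(|\mu|)$ for every $p\in[1,\infty)$.*

Let $\mu$ be the image of $\rho$ under $x\mapsto(x,1/x)$. Then $c(a,b)=\int x^{a-b}\,d\rho$ is zero if $a\ge b$, and has modulus at most $|\rho|(\mathbb R)$ otherwise. The second coordinate maps the arc $\{(x,1/x):x\ge1\}$ homeomorphically onto $(0,1]$. So the polynomials in that coordinate alone are dense in $L^p$ of any finite positive measure on the arc. (Bounded polynomials are a familiar source of determinacy; compare [14].)

The third example shows that only one marginal in Theorem 3.2 can be allowed the exponent $1$.

**THEOREM 5.3.** *There is a nonzero real measure $\mu\in\mathcal M_c(\mathbb R^2)$ with all moments zero such that the polynomials are stably dense in both $L^1(\pi_1|\mu|)$ and $L^1(\pi_2|\mu|)$.*

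PROOF. Put $v_0=d_0=1$ and $N_0=2$, and for $k\ge1$ put
$$v_k=N_{k-1}+k+1,\qquad d_k=v_k^2,\qquad N_k=N_{k-1}+d_k.$$
Thus $d_k+v_k-1=N_k+k$ for $k\ge1$. We construct sets $X_k,Y_k\subset\mathbb N$, each with $N_k$ elements, and real measures $\sigma_k$ on $X_k\times Y_k$ such that
$$\int x^ay^b\,d\sigma_k=0\qquad\text{if }ab=0\text{ or }\max(a,b)<d_k.\tag{9}$$
Begin with $X_0=Y_0=\{0,1\}$ and $\sigma_0=(\delta_1-\delta_0)\otimes(\delta_1-\delta_0)$.

Suppose that $\sigma_k$ has been found and that $k$ is even. For an integer $T>\max(X_k\cup Y_k)$, let
$$\lambda_k=\sum_{l,m=1}^{d_{k+1}}w_{lm}\,\delta_{(lT,\ mT^{v_k})},$$
where the weights solve
$$\sum_{l,m}w_{lm}\,l^am^b=-T^{-a-v_kb}\int x^ay^b\,d\sigma_k\qquad(0\le a,b<d_{k+1}).\tag{10}$$
The matrix of this system is the tensor square of an invertible Vandermonde matrix, and it does not depend on $T$. The equations with $b=0$, and those with $a=0$, show that both marginals of $\lambda_k$ vanish. Hence $\sigma_{k+1}=\sigma_k+\lambda_k$ satisfies (9) with $k+1$ in place of $k$. We form $X_{k+1}$ and $Y_{k+1}$ by adjoining the new coordinates.

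By (9), the right side of (10) vanishes unless $a,b\ge1$ and $\max(a,b)\ge d_k$, and in that case $a+v_kb\ge d_k+v_k$. Therefore $w_{lm}=O(T^{-d_k-v_k})$ as $T\to\infty$. Since $v_k^2=d_k$, we may fix $T$ so large that
$$\int\big((1+x)^{d_k+v_k-1}+(1+y)^{v_k}\big)\,d|\lambda_k|\le2^{-k}.\tag{11}$$
For odd $k$ we do the same with $x$ and $y$ interchanged. In both cases,
$$\int\big((1+x)^{v_k}+(1+y)^{v_k}\big)\,d|\lambda_k|\le2^{-k}.\tag{12}$$

Let $\mu=\sigma_0+\sum_{k\ge0}\lambda_k$. By (12), $\mu\in\mathcal M_c(\mathbb R^2)$. By (9), all its moments vanish. It is nonzero, since it has mass $1$ at the origin.

Let $k\ge2$ be even. The first coordinates occurring in $\lambda_l$, for $l\ge k$, all exceed $\max X_k$. We use (11) for $l=k$, and (12) for $l>k$, where $v_l>N_k+k$. This gives
$$\int_{\mathbb R\setminus X_k}(1+x)^{N_k+k}\,d\pi_1|\mu|\le2^{1-k}.$$
For $\xi\in X_k$, let $L_{k,\xi}$ be the Lagrange basis polynomial for the nodes $X_k$ which equals $1$ at $\xi$. The nodes are distinct nonnegative integers, so $|L_{k,\xi}(x)|\le x^{N_k}$ for $x>\max X_k$. Thus
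$$\int|L_{k,\xi}-\mathbf 1_{\{\xi\}}|\,(1+x)^k\,d\pi_1|\mu|\le2^{1-k}.$$
The measure $\pi_1|\mu|$ is carried by $\bigcup_kX_k$. Letting $k\to\infty$ through even values, we obtain stable density in $L^1(\pi_1|\mu|)$. The odd values of $k$ give the result for the second marginal. □

**COROLLARY 5.4.** *Let $p_1,\dots,p_n\in[1,\infty)$. The following are equivalent:*

(i) *every $\mu\in\mathcal M_c(\mathbb R^n)$ for which the polynomials are stably dense in each $L^{p_j}(\pi_j|\mu|)$ has property* (B);

(ii) *at most one of the $p_j$ equals $1$.*

PROOF. Theorem 3.2 gives (ii)⇒(i). If two of the exponents equal $1$, place the measure of Theorem 5.3 in the corresponding coordinate plane. □

### 5.2. Conditions on the joint distribution

Say that $\nu\in\mathcal M(\mathbb R^n)$ has the *approximate Carleman property* if (B) holds for every $\mu$ such that $|\mu|\le(1+\|x\|)^k\nu$ for some $k$. This property implies stable density in $L^1(\nu)$, since a nonzero measure with zero moments violates (B). By Example 5.2, the converse is false for every $n\ge2$. We show that it does hold for three natural classes.

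Two observations will be used. First, a compactly supported measure has property (B), by Theorem 3.2. Second, suppose that (1) holds and that $R>\max_jC_j$. If $\omega_R$ is normalized Haar measure on the torus $|z_1|=\dots=|z_n|=R$, then
$$\tau_R=\sum_\alpha c(\alpha)z^{-\alpha}\omega_R$$
is a complex measure with $\int z^\alpha\,d\tau_R=c(\alpha)$ for all $\alpha\in\mathbb N^n$.

**THEOREM 5.5.** *Suppose that $\nu\in\mathcal M(\mathbb R^n)$ is of one of the following types:*

(a) *a product of measures on $\mathbb R$;*

(b) *a measure invariant under the orthogonal group;*

(c) *$w(x)\,dx$, where $w>0$ and $\log w$ is Lipschitz.*

*Then $\nu$ has the approximate Carleman property if and only if the polynomials are stably dense in $L^1(\nu)$.*

PROOF. Only sufficiency remains to be proved. Assume stable density, and let $\mu\ne0$ satisfy (1) and $|\mu|\le(1+\|x\|)^k\nu$.

(a) Write $\nu=\nu_1\otimes\dots\otimes\nu_n$. Approximating functions of $x_j$ by polynomials and integrating out the other variables, we obtain stable density in $L^1(\nu_j)$. Since $\pi_j(|x^\beta||\mu|)$ is at most a constant times $(1+|x_j|)^{k+\beta_j}\nu_j$, Theorem 2.5 and Lemma 3.4 apply.

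(b) As in the work of Berg and Thill [3], consider the image $\vartheta$ of $\nu$ under $x\mapsto\|x\|^2$. Averaging polynomial approximants over the orthogonal group gives stable density in $L^1(\vartheta)$.

Fix $C>\max_jC_j$. The image of $x^\beta\mu$ under the same map has total variation at most a constant times $(1+s)^{k+|\beta|}\vartheta$. Its $m$th moment is $\int x^\beta\|x\|^{2m}\,d\mu=O((nC^2)^m)$. By Theorem 3.7 it is supported on $[0,nC^2]$. Thus, for every $R$, the restriction of $\mu$ to $\{nC^2<\|x\|^2\le R\}$ has zero moments, and so it vanishes. Hence $\mu$ has compact support.

(c) The function $W=(1+\|x\|)^kw$ satisfies $W(y)\le e^{L\|x-y\|}W(x)$ for some $L$. Put $\gamma(z)=\exp(-z_1^2-\dots-z_n^2)$ and
$$F(x)=\int\gamma(x-y)\,d\mu(y)-\int\gamma(x-z)\,d\tau_R(z)\qquad(x\in\mathbb R^n).$$
The first term is $O(W(x))$. So is the second, since it is $O(e^{-\|x\|^2/2})$ and $W(x)\ge W(0)e^{-L\|x\|}$.

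If $P$ is a polynomial, then $\int P(x)\gamma(x-z)\,dx$ is a polynomial in $z\in\mathbb C^n$. Hence $F(x)\,dx$ has zero moments, and $F=0$ by stable density. Taking Fourier transforms and cancelling the Gaussian factor, we get
$$\hat\mu(t)=\int e^{i(t_1z_1+\dots+t_nz_n)}\,d\tau_R(z)\qquad(t\in\mathbb R^n).$$
This is (8), and Lemma 3.4 completes the proof. □

For arbitrary $\nu$, duality identifies what stable density lacks: one must also control the approximating polynomials on complex polydiscs.

**PROPOSITION 5.6.** *A measure $\nu\in\mathcal M(\mathbb R^n)$ has the approximate Carleman property if and only if, for all $R>0$ and $k\in\mathbb N$, there are polynomials $P_l$ tending to $1$ uniformly on $\Delta_R=\{z\in\mathbb C^n:\max_j|z_j|\le R\}$ such that*
$$\int_{\mathbb R^n\setminus\Delta_R}|P_l(x)|(1+\|x\|)^k\,d\nu(x)\to0.$$

PROOF. Assume the approximate Carleman property, and let $\nu'$ be the restriction of $(1+\|x\|)^k\nu$ to $\mathbb R^n\setminus\Delta_R$. A functional on $C(\Delta_R)\oplus L^1(\nu')$ is given by a measure $\tau$ on $\Delta_R$ and a measure $\mu=f\nu'$ with $f$ bounded. Suppose that it annihilates $(P,P)$ for every polynomial $P$. Then $|c(\alpha)|\le|\tau|(\Delta_R)R^{|\alpha|}$, so $\mu$ is supported on $[-R,R]^n$ and hence is zero. Taking $P=1$, we see that the functional annihilates $(1,0)$. The Hahn–Banach theorem now provides the $P_l$.

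Conversely, let $\mu$ satisfy (1) and $|\mu|\le(1+\|x\|)^k\nu$, and let $R>\max_jC_j$. Given $\alpha$, choose the $P_l$ for $R$ and $k+|\alpha|$. Passing to the limit in $\int x^\alpha P_l\,d\mu=\int z^\alpha P_l\,d\tau_R$ gives
$$\int_{[-R,R]^n}x^\alpha\,d\mu=c(\alpha).$$
The restrictions of $\mu$ to these cubes thus have the same moments, and so they coincide. Hence $\mu$ has compact support, and (B) follows. □

**REMARK 5.1.** Proposition 5.6 is a reformulation rather than a practical test, and we do not have a more explicit criterion that is both necessary and sufficient for every $\nu$ when $n\ge2$. Combined with Theorem 3.7, however, it yields an approximation theorem of Runge type: on the line, stable density in $L^1(\nu)$ alone guarantees that the polynomials $P_l$ exist.
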